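\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}

\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Magic Squares of Squares over Rational Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{11D09 (Quadratic equations), 14J29 (Surfaces of general type),
           14G05 (Rational points).}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic zero or at least $11$.  We show that
every $3 \times 3$ magic square of distinct squares in
$k(t_1, \ldots, t_n)$ is a multiple of one over $k$.  Thus magic squares of
distinct squares admit no parametric family.  The proof uses an explicit
symmetric differential of degree four built from a pencil of cubics.
It also shows that the only rational curves on the complex surface of
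magic squares of squares are the $128$ obvious conics.
\end{abstract}
\maketitle

\section{Introduction}
In 1770, L. Euler found a $4 \times 4$ magic square whose entries are
distinct squares (see \cite{Boyer}).  In 1984, M. LaBar \cite{LaBar} asked
for a $3 \times 3$ example, and in 1996, M. Gardner \cite{Gardner} offered a
prize for one.  The question is still open, although N. Rome and
S. Yamagishi \cite{RY} have shown that examples of every larger order exist.
Euler's square came from a formula with free parameters, and A. Bremner
\cite{Bremner} found such formulas in order three when one diagonal is
allowed to fail.  Whether some formula gives a fully magic square is the
function field form of LaBar's problem.  In geometric terms, it asks for the
rational curves on the surface $X \subset \PP^8$ of magic squares of squares.

We settle this problem.  Over a field $k$ of characteristic zero or at least
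$11$, {\em a $3 \times 3$ magic square of squares in $k(t_1, \ldots, t_n)$
either is a multiple of a constant one or has at most three different
entries} (Corollary~\ref{cor:main}).  We deduce this from a sharp lower bound
on the number of simple zeros of an arbitrary magic square over $k(t)$.
It follows that $X$ contains exactly $128$ rational curves, all of them
conics.  We also write down a regular symmetric differential of degree four
on the resolution of $X$.  We do not settle LaBar's problem over the
integers.

The closest earlier result is due to N. Bruin, J. Thomas, and
A. V\'arilly-Alvarado \cite[Theorem 1.5]{BTV}, who proved that $X$ contains
only finitely many curves of genus $0$ or $1$.  Their estimate guarantees
symmetric differentials in degrees $47$ and higher, but it exhibits none and
does not identify the curves.  A. Auel and B. Singer \cite{AS} have recently
studied the geometry of $X$ and of its coordinate projections.  The use of
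symmetric differentials to control curves goes back to F. Bogomolov
\cite{Bog}.  We follow the explicit form of this method that P. Vojta
\cite{Vojta} applied to B\"uchi's problem and that N. Garc\'{\i}a-Fritz and
G. Urz\'ua \cite{GFU} extended to singular surfaces: one pulls back a twisted
differential and divides by the ramification divisor.  We check divisibility
one hyperplane at a time in adapted coordinates, as A. Shepler
\cite[Lemmas 1 and 2]{Shepler} does for semiinvariant forms.  The new
ingredient is the differential itself.

\section{Notation}
Let $k$ be a field of characteristic $0$ or $p \geq 11$.  Except in
Corollary~\ref{cor:main}, we take $k$ algebraically closed.  A {\em magic
square} over a field $K \supset k$ is a $3 \times 3$ array whose rows,
columns, and two diagonals have the same sum.  Every magic square has the
classical form
$$
\left(
\begin{array}{ccc}
a+b   & a-b-c & a+c   \\
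a-b+c & a     & a+b-c \\
a-c   & a+b+c & a-b
\end{array}
\right),
$$
and we identify it with the vector $\ell = (a,b,c)$.  Call $\ell$ {\em Latin}
if $b = 0$ or $c = 0$.  In that case it has at most three different entries.

Use coordinates $(z,x,y)$ on $\PP^2$, and regard a nonzero $\ell$ as the line
$az+bx+cy = 0$.  Let
$$
   G := \{ (1,i,j) : i,j \in \{-1,0,1\} \}.
$$
The entries of $\ell$ are the nine values $e_\gamma := \ell \cdot \gamma$ for
$\gamma \in G$.  Let
$$
   Q(\ell) := \prod_{\gamma \in G} e_\gamma .
$$
Three vectors of $G$ have an integer determinant of absolute value at most
$4$, so they are collinear over $k$ only if they are collinear over $\Q$.
Hence no line contains four points of $G$, and the lines containing three are
the three horizontals, the three verticals, and the two diagonals.

The set $G$ is the base locus of the pencil spanned by the cubics
$$
   f := x(x^2-z^2) \qquad \text{and} \qquad g := y(y^2-z^2).
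$$
Define
$$
   N := g \nabla f - f \nabla g
      = \left( 2xyz(x^2-y^2),\ (3x^2-z^2)\thinspace g,\
               -(3y^2-z^2)\thinspace f \right).
$$
The last two coordinates show that $N$ has fifteen zeros in $\PP^2$: the
points of $G$, the four {\em nodes} $(1,x,y)$ with $x^2 = y^2 = 1/3$, and the
two {\em triple points} $(0,1,0)$ and $(0,0,1)$.  Every member of the pencil
is smooth along $G$, since $f$ and $g$ meet transversally.  At any other
point, $N$ is a nonzero multiple of the gradient of the member through that
point.  As $f/g = \pm 1$ at the nodes, the singular members are $f$, $g$, and
$$
   f \mp g = (x \mp y)(x^2 \pm xy + y^2 - z^2).
$$
Thus a component of a member is a line, a smooth cubic, or one of the two
smooth conics
\begin{equation}
  \label{conics}
  \tag{$*$}   x^2 \pm xy + y^2 = z^2 .
\end{equation}

Now let $K$ be the function field of a smooth projective curve $C$ over $k$.
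We identify each point of $C$ with its valuation $v$, and a prime denotes
differentiation with respect to a local parameter.  The valuation of a vector
is the least valuation of its coordinates.  A nonzero $\ell \in K^3$ is
{\em constant} if it is proportional to a vector in $k^3$, and
{\em separable} if $\ell \times \ell' \neq 0$, that is, if some ratio of its
coordinates has nonzero derivative.  In characteristic zero, every
nonconstant vector is separable.  We call $v$ a {\em simple zero} of the
magic square $\ell$ if
$$
   v(e_\gamma) = v(\ell) + 1 \quad \text{for some } \gamma \in G.
$$
None of these notions changes when $\ell$ is rescaled.

\section{A quartic differential}

For $q = (z,x,y)$, let
\begin{align*}
   J(\ell,q) &:= \det \left( \ell,\ \nabla f(q),\ \nabla g(q) \right) \\
     &\phantom{:}= a(3x^2-z^2)(3y^2-z^2) + 2bxz(3y^2-z^2) + 2cyz(3x^2-z^2).
\end{align*}
Let $\dot\ell = (\dot a, \dot b, \dot c)$ be a second triple of variables,
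and define
$$
   P(\ell,\dot\ell) := J(\ell,\ \ell \times \dot\ell).
$$
The polynomial $P$ is homogeneous of degree $5$ in $\ell$ and of degree $4$
in $\dot\ell$.  We want to divide it by $Q$, and we begin with one factor.

\begin{lemma}
\label{lemma:one}
  For each $\gamma \in G$, the polynomial $P$ lies in the ideal generated by
  $\ell \cdot \gamma$ and $(\dot\ell \cdot \gamma)^2$.
\end{lemma}

\begin{proof}
Let $\gamma = (1,i,j)$, $A = \ell \cdot \gamma$, and
$\dot A = \dot\ell \cdot \gamma$.  We compute $J$ in the coordinates $z$,
$\xi = x - iz$, $\eta = y - jz$; this change of coordinates has determinant
one.  The linear form $\ell$ becomes $Az + b\xi + c\eta$.  Let
$\mathfrak m$ be the ideal $(\xi,\eta)$, and set $\alpha = 3i^2-1$ and
$\beta = 3j^2-1$.  Then $f \equiv \alpha z^2 \xi$ and
$g \equiv \beta z^2 \eta$ modulo $\mathfrak m^2$, so
$$
  \begin{array}{ll}
     f_z \equiv 2\alpha z \xi, \quad g_z \equiv 2\beta z \eta
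        & \pmod{\mathfrak m^2}, \\
     f_\xi \equiv \alpha z^2, \quad g_\eta \equiv \beta z^2, \quad
     f_\eta \equiv g_\xi \equiv 0 & \pmod{\mathfrak m}.
  \end{array}
$$
Expanding the determinant along the entries $A$, $f_z$, $g_z$ gives
$$
   J \equiv -2\alpha\beta z^3 (b\xi + c\eta) \pmod{(A) + \mathfrak m^2}.
$$

Now substitute $q = \ell \times \dot\ell$.  Then
$$
   z = b\dot c - c\dot b, \qquad
   \xi = c\dot A - A\dot c, \qquad
   \eta = A\dot b - b\dot A .
$$
Hence $\xi^2$, $\xi\eta$, and $\eta^2$ lie in the ideal $(A, \dot A^2)$, and
so does $b\xi + c\eta = -Az$.
\end{proof}

Up to three entries can vanish at once.  The next lemma shows that
Lemma~\ref{lemma:one} controls these cases as well.

\begin{lemma}
\label{lemma:divides}
  Let $\OO \supset k$ be a discrete valuation ring with valuation $v$, and
  let $h \mapsto h'$ be a $k$-derivation of $\OO$.  Suppose that
  $\ell \in \OO^3$ has $v(\ell) = 0$ and $Q(\ell) \neq 0$.  Then
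  $$
     v(P(\ell,\ell')) \geq v(Q(\ell)) - 2.
  $$
  If no entry $e_\gamma$ has valuation $1$, then
  $v(P(\ell,\ell')) \geq v(Q(\ell))$.
\end{lemma}

\begin{proof}
Note that $v(h') \geq v(h) - 1$ for $h \in \OO$.  Let $Z$ be the set of
$\gamma \in G$ with $v(e_\gamma) > 0$.  Its points lie on the reduction of
the line $\ell$, so they are collinear and $|Z| \leq 3$.  There is nothing to
prove if $Z$ is empty.

Suppose that $Z = \{\gamma\}$ and $v(e_\gamma) = \mu$.  By
Lemma~\ref{lemma:one}, $v(P) \geq \min(\mu, 2\mu-2)$.  This minimum is $\mu$
when $\mu \geq 2$ and $\mu - 1$ when $\mu = 1$.

Now suppose that $|Z| \geq 2$.  Choose distinct $\gamma_1, \gamma_2 \in Z$
with $v(e_{\gamma_1})$ maximal, and complete them to a basis of $k^3$ with a
vector $w$.  Then $\ell \cdot w$ is a unit.  Dividing $\ell$ by this unit
multiplies $P$ and $Q$ by units, so we may assume that $\ell \cdot w = 1$ and
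$\ell' \cdot w = 0$.  Under these two conditions, $P$ becomes a polynomial
$$
   R(A, B, \dot A, \dot B), \qquad
   A = \ell \cdot \gamma_1, \quad B = \ell \cdot \gamma_2,
$$
which is homogeneous of degree $4$ in $\dot A, \dot B$.  For $\gamma \in Z$,
the entry $e_\gamma$ is a linear form $L_\gamma(A,B)$, and these forms are
pairwise independent.  By Lemma~\ref{lemma:one},
$$
   R \in \left( L_\gamma(A,B),\ L_\gamma(\dot A,\dot B)^2 \right)
   \quad \text{for each } \gamma \in Z.
$$
In particular, every monomial of $R$ is divisible by $A$ or $\dot A^2$, and
also by $B$ or $\dot B^2$.  Let $\nu = v(e_{\gamma_1})$ and
$\mu = v(e_{\gamma_2})$, so that $\nu \geq \mu \geq 1$.

If $|Z| = 2$, then $v(Q) = \nu + \mu$ and
$$
   v(P) \geq \min(\nu, 2\nu-2) + \min(\mu, 2\mu-2).
$$
Both claims follow.

If $|Z| = 3$, then the least of the three positive valuations occurs at
least twice, so $v(Q) = \nu + 2\mu$.  The binary quartic
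$R(0,0,\dot A,\dot B)$ is divisible by the squares of three pairwise
independent linear forms, and is therefore zero.  Hence every monomial of $R$
is divisible by $A$ or by $B\dot A^2$.  Evaluate $R$ at $(\ell,\ell')$.  A
monomial of the first kind has valuation at least
$$
   \nu + 4(\mu-1) = v(Q) + (2\mu - 4),
$$
and a monomial of the second kind has valuation at least
$$
   \mu + 2(\nu-1) + 2(\mu-1) = v(Q) + (\mu + \nu - 4).
$$
Both are at least $v(Q) - 2$, and both are at least $v(Q)$ when $\mu \geq 2$.
\end{proof}

Let $\ell$ be a magic square over $K = k(C)$ with $Q(\ell) \neq 0$, and let
$t$ be a local parameter.  Define
$$
   \omega(\ell) := \frac{P(\ell,\ d\ell/dt)}{Q(\ell)} \thinspace (dt)^4 .
$$
This expression does not depend on $t$.  Replacing $\ell$ by $h\ell$
multiplies $\ell \times \ell'$ by $h^2$, and hence multiplies both $P$ and
$Q$ by $h^9$.  We may therefore rescale $\ell$ at each point and apply
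Lemma~\ref{lemma:divides}.

\begin{cor}
\label{cor:poles}
  The quartic differential $\omega(\ell)$ has poles of order at most two at
  the simple zeros of $\ell$, and is regular at all other points of $C$.
\end{cor}

We next solve the equation $\omega(\ell) = 0$.  The point
$q = \ell \times \ell'$ traces out the envelope of the moving line $\ell$,
and the equation forces this envelope into the pencil.

\begin{prop}
\label{prop:envelope}
  Let $\ell$ be a separable magic square over $k(C)$, where $C = \PP^1$ if
  $k$ has positive characteristic.  Suppose that $P(\ell,\ell') = 0$ and that
  $q = \ell \times \ell'$ is not constant.  Then $q$ is separable, its image
  $\Gamma \subset \PP^2$ is a smooth member of the pencil or one of the
  conics \eqref{conics}, and $\ell$ is the tangent line to $\Gamma$ at $q$.
\end{prop}

\begin{proof}
Since $\ell \cdot q = \ell' \cdot q = 0$, we also have $\ell \cdot q' = 0$.
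Let $\theta = \nabla f(q) \times \nabla g(q)$.  By hypothesis,
$\ell \cdot \theta = 0$, and by Euler's identity,
$$
   q \times \theta = 3N(q).
$$
This vector is nonzero, because $N$ has finitely many zeros.  Hence $\ell$ is
proportional to $N(q)$.  It follows that $N(q) \cdot q' = 0$.  It also
follows that $q$ is separable, since $\ell$ is.

We claim that $\Gamma$ lies in a member of the pencil.  If not, then
$\tau = f(q)/g(q)$ is a nonconstant function with
$$
   \tau' = \frac{N(q) \cdot q'}{g(q)^2} = 0.
$$
This is impossible in characteristic zero.

Suppose then that $k$ has characteristic $p \geq 11$ and $C = \PP^1$.  Let
$n$ be the degree of $\tau$ and $n_v$ its ramification index at $v$.  Each
$n_v$ is a multiple of $p$.  Write $q$ as a triple of coprime binary forms of
degree $d$.  The nonzero vectors $N(q)$ and $q \times q'$ are both orthogonal
to $q$ and $q'$, so
$$
   N(q) = h \thinspace (q \times q').
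$$
Their coordinates are sections of $\OO_{\PP^1}(5d)$ and
$\OO_{\PP^1}(2d-2)$, respectively.  Thus $\sum_v v(h) = 3d+2$.

Fix $v$, and let $m$ be the least valuation of the two affine coordinates of
$q$ centered at the point $q(v)$.  Then $v(q \times q') \geq m-1$.  There are
four cases.
\begin{enumerate}
\item If $q(v)$ is not a zero of $N$, then $v(h) \leq 0$.
\item If $q(v) \in G$, then the last two coordinates of $N$ are local
  coordinates at $q(v)$, so $v(h) \leq 1 \leq m$.  Here $m$ is also the
  valuation of the greatest common divisor of $f(q)$ and $g(q)$, which has
  degree $3d-n$.  These points contribute at most $3d-n$.
\item If $q(v)$ is a node, then the last two coordinates of $N$ are again
  local coordinates, so $v(h) \leq 1 \leq n_v/11$.  These points lie over
  $\tau = \pm 1$ and contribute at most $2n/11$.
\item If $q(v) = (0,0,1)$, set $y = 1$.  The first two coordinates of $N$
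  have leading terms $-2xz$ and $3x^2-z^2$, which are coprime.  Hence
  $v(N(q)) = 2m$ and $v(h) \leq m+1$.  Also $n_v = v(f(q)) \geq 3m$.  Since
  $n_v$ is $11$, $13$, or at least $15$,
  $$
     v(h) \leq \lfloor n_v/3 \rfloor + 1 \leq 2n_v/5.
  $$
  The other triple point is symmetric.  These points lie over
  $\tau = 0, \infty$ and contribute at most $4n/5$.
\end{enumerate}
Adding the contributions yields
$$
   3d + 2 \leq 3d - n + \frac{2n}{11} + \frac{4n}{5} = 3d - \frac{n}{55},
$$
a contradiction.  This proves the claim.

The vector $N(q)$ is now a nonzero multiple of the gradient of the member
containing $\Gamma$, so $\ell$ is the tangent line to $\Gamma$ at $q$.  As
$\ell$ is not constant, $\Gamma$ is not a line.
\end{proof}

\section{No parametric families}

We now take $K = k(t)$.  We need one consequence of the Riemann--Hurwitz
formula.

\begin{lemma}
\label{lemma:RH}
  Let $\phi : \PP^1 \to \PP^1$ be a finite separable map, and fix $r$ points
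  of the target.  If $\phi$ is unramified at no more than three of their
  preimages, then $r \leq 3$.
\end{lemma}

\begin{proof}
Let $d = \deg\phi$.  The $r$ points have at most $(rd+3)/2$ preimages, so
$2d - 2 \geq rd - (rd+3)/2$.  Hence $rd \leq 4d-1$.
\end{proof}

\begin{prop}
\label{prop:four}
  A separable magic square over $k(t)$ that is not Latin has at least four
  simple zeros on $\PP^1$.
\end{prop}

\begin{proof}
Let $\ell$ be separable with at most three simple zeros.  We show that $\ell$
is Latin.

Assume first that $\ell \cdot q_0 = 0$ for some point $q_0 \in \PP^2(k)$.
Then $\ell$ defines a separable map $\phi$ from $\PP^1$ to the pencil of
lines through $q_0$.  Let $r$ be the number of lines joining $q_0$ to points
$\gamma \neq q_0$ of $G$.  If $\phi(v)$ is the line through such a $\gamma$,
then the ramification index of $\phi$ at $v$ is $v(e_\gamma) - v(\ell)$.
Thus $r \leq 3$ by Lemma~\ref{lemma:RH}.  These $r$ lines cover $G$, and each
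contains at most three of its points.  Hence $r = 3$, and the lines partition
$G$ into triples.  A diagonal shares a point of $G$ with each of the other
seven three-point lines, and a horizontal shares one with each vertical.  The
three lines are therefore all horizontal or all vertical.  So $q_0$ is
$(0,1,0)$ or $(0,0,1)$, which means that $b = 0$ or $c = 0$.

Assume now that there is no such $q_0$.  Then $Q(\ell) \neq 0$, and
$q = \ell \times \ell'$ is not constant.  By Corollary~\ref{cor:poles},
$\omega(\ell)$ has at most six poles, counted with multiplicity.  A nonzero
quartic differential on $\PP^1$ has at least eight.  Hence
$P(\ell,\ell') = 0$, and Proposition~\ref{prop:envelope} applies.

Since $\PP^1$ cannot map onto a smooth cubic, $\Gamma$ is one of the conics
\eqref{conics}.  Replacing $c$ by $-c$ permutes the entries and exchanges the
conics, so we may assume that $\Gamma$ is $x^2+xy+y^2 = z^2$.  After
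rescaling,
$$
   \ell = (-2z,\ 2x+y,\ x+2y), \qquad \text{where } q = (z,x,y).
$$
Three of the entries are then
$$
   a = -2z, \qquad a+b+c = -2z + 3(x+y), \qquad a-b-c = -2z - 3(x+y).
$$
These linear forms define the polar lines of the points $(1,0,0)$, $(1,1,1)$,
and $(1,-1,-1)$.  None of these points lies on $\Gamma$, so each line meets
$\Gamma$ transversally in two points.  The lines meet one another only at
$(0,1,-1)$, which does not lie on $\Gamma$.  We obtain six distinct points of
$\Gamma$.  Every unramified preimage of one of them under
$q : \PP^1 \to \Gamma$ is a simple zero of $\ell$.  This contradicts
Lemma~\ref{lemma:RH}.
\end{proof}

Squares have no simple zeros, and our main result follows.

\begin{cor}
\label{cor:main}
  Let $k$ be any field of characteristic zero or at least $11$.  A magic
  square whose entries are squares in $k(t_1, \ldots, t_n)$ is either Latin
  or a square multiple of a magic square of squares over $k$.
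\end{cor}

\begin{proof}
Let $\ell$ be such a square, with $e_\gamma = s_\gamma^2$, and suppose that
$bc \neq 0$.  Choose a nonzero $s$ among the $s_\gamma$.  It suffices to show
that $\ell$ is proportional to a constant vector, for then each $s_\gamma/s$
is algebraic over $k$ and hence lies in $k$.

Suppose not, and replace $k$ by its algebraic closure.  Choose two points of
$k^n$ at which all the $s_\gamma$ are defined, $bc$ is nonzero, and the
values of $\ell$ are not proportional.  By restricting to the line through
them, we may assume that $n = 1$.

The entries span the same $k$-vector space as $a$, $b$, $c$, so $v(\ell)$ is
the least valuation of an entry.  Hence $v(e_\gamma) - v(\ell)$ is even for
every $v$ and every nonzero entry.  If $\ell$ is separable, this contradicts
Proposition~\ref{prop:four}.  Otherwise $k$ has characteristic $p$.  Take $r$
maximal such that the ratios of $a$, $b$, $c$ lie in $k(t^{p^r})$.  A
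multiple of $\ell$ is then a separable magic square over this subfield.
Passing to the subfield divides each $v(e_\gamma) - v(\ell)$ by the odd
number $p^r$.  These differences remain even, and we reach the same
contradiction.
\end{proof}

A polynomial is {\em powerful} if it has no simple root.  A magic square of
powerful polynomials with no common factor can have a simple zero only at
infinity.  Proposition~\ref{prop:four} therefore gives a second consequence.

\begin{cor}
  In characteristic zero, a magic square of powerful polynomials in $k[t]$
  with no common factor is constant or Latin.
\end{cor}

\section{Example: center zero}
The familiar magic squares with central entry zero show that these results
are sharp.  Let $k = \C$ and $\ell = (0,t,1)$:
$$
\left(
\begin{array}{ccc}
t    & -t-1 & 1   \\
-t+1 & 0    & t-1 \\
-1   & t+1  & -t
\end{array}
\right).
$$
The nine entries are distinct, and the simple zeros are $0$, $1$, $-1$, and
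$\infty$.  Thus the bound in Proposition~\ref{prop:four} is attained.

Every entry becomes a square in the field
$$
   K = \C \left( \sqrt{t},\ \sqrt{t-1},\ \sqrt{t+1} \right).
$$
This field has degree $8$ over $\C(t)$ and is ramified, with index two, over
exactly the four points above.  By the Riemann--Hurwitz formula, it has genus
one.  Hence Corollary~\ref{cor:main} fails for some function fields of genus
one.

\section{The surface of magic squares of squares}
Let $k = \C$, and let $X \subset \PP^8$ be the set of points
$(s_\gamma)_{\gamma \in G}$ such that $s_\gamma^2 = \ell \cdot \gamma$ for
some $\ell$.  Then $X$ is a complete intersection of six quadrics with $256$
ordinary double points, and its minimal resolution $Y$ is a surface of
general type (see \cite{BTV}).  The map $X \to \PP^2$ given by $\ell$ is
finite.

On the locus $b = 0$, we have $s_{(1,i,j)} = \pm s_{(1,0,j)}$ for
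$i = \pm 1$ and all $j$.  Each of the $2^6$ choices of signs gives a copy of
the smooth conic
$$
   s_{(1,0,1)}^2 + s_{(1,0,-1)}^2 = 2 s_{(1,0,0)}^2 .
$$
The locus $c = 0$ likewise consists of $64$ conics.  Any rational curve on
$X$ yields a nonconstant magic square of squares over $\C(t)$, and this
square is Latin by Corollary~\ref{cor:main}.

\begin{cor}
\label{cor:conics}
  The curves of geometric genus zero on $X$ are exactly the $128$ conics on
  which $bc = 0$.
\end{cor}

The differentials $\omega(\ell)$ all come from a single differential on $Y$.

\begin{prop}
\label{prop:regular}
  The expression $\omega = P(\ell, d\ell)/Q(\ell)$ defines a nonzero element
  of $H^0(Y, S^4\Omega^1_Y)$.
\end{prop}

\begin{proof}
The expression is unchanged by rescaling $\ell$, so it defines a rational
symmetric differential on $\PP^2$.  It is nonzero, since $P = 9$ at
$\ell = (1,0,0)$ and $\dot\ell = (0,1,1)$.  Its pullback to $Y$ is then
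nonzero as well.

Let $\OO$ be the local ring of a prime divisor on $Y$.  Scale the $s_\gamma$
so that they lie in $\OO$ and one of them is a unit.  Then $v(\ell) = 0$ and
every $v(e_\gamma)$ is even.  By Lemma~\ref{lemma:divides}, $\omega$ takes a
value in $\OO$ on every derivation of $\OO$, so its coefficients in a local
frame lie in $\OO$.  Thus $\omega$ has no polar divisor on the smooth surface
$Y$.
\end{proof}

Curves of genus one are never tangent to the directions defined by $\omega$.

\begin{cor}
\label{cor:genus-one}
  Let $C$ be the normalization of a curve of geometric genus one on $X$ that
  lies in no coordinate hyperplane.  Then the pullback of $\omega$ to $C$
  vanishes nowhere.  In particular, $C \to Y$ is an immersion.
\end{cor}

\begin{proof}
The pullback is a regular section of a trivial line bundle, so it suffices to
show that $P(\ell,\ell') \neq 0$.  Suppose otherwise, and let
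$q = \ell \times \ell'$.  Note that $\ell$ has no simple zeros.  By the
Riemann--Hurwitz formula, a nonconstant map $C \to \PP^1$ has at most four
values all of whose preimages are ramified.

If $q$ is constant, then so is the direction of
$\theta = \nabla f(q) \times \nabla g(q)$, unless $\theta = 0$.  The
nonconstant vector $\ell$ is orthogonal to $q$ and $\theta$, so
$3N(q) = q \times \theta = 0$.  The point $q$ is not in $G$, since no entry
is zero.  It is not a triple point, since our curve is not one of the $128$
conics.  So $q$ is a node.  Being irrational, it lies on at most one line
through two points of $G$, and at least seven lines join it to $G$.  As in
the first part of the proof of Proposition~\ref{prop:four}, this gives seven
values with only ramified preimages, which is too many.

If $q$ is not constant, apply Proposition~\ref{prop:envelope}.  When $\Gamma$
is a conic, the second part of the proof of Proposition~\ref{prop:four} gives
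six such values.  When $\Gamma$ is a smooth cubic $F = 0$, the map
$C \to \Gamma$ is unramified, and we may take $\ell = \nabla F(q)$.  Fix
$\gamma \in G$.  The polar conic $\gamma \cdot \nabla F = 0$ cuts out on
$\Gamma$ the sum of $2\gamma$ and the four distinct ramification points of
the projection from $\gamma$.  Hence $\ell$ has a simple zero, a
contradiction.
\end{proof}

Corollary~\ref{cor:conics} also has a conditional consequence over the
integers.

\begin{cor}
  Assume that $X(\Q)$ is not Zariski dense in $X$, as the Bombieri--Lang
  conjecture predicts.  Then there is a constant $r$ such that the number of
  $3 \times 3$ magic squares of distinct integer squares, with no common
  factor and with entries at most $H$, is $O((\log H)^r)$.
\end{cor}

\begin{proof}
Taking nonnegative square roots sends these squares to distinct points of
$X(\Q)$ of height at most $H$.  By assumption, the points lie on finitely
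many curves.  An irreducible curve containing infinitely many of them is
defined over $\Q$.  It has genus at most one by Faltings' theorem, and
positive genus by Corollary~\ref{cor:conics}.  On a curve of genus one, the
Mordell--Weil theorem and the N\'eron--Tate height give the stated bound.
\end{proof}

\section{Remarks}

Lemmas~\ref{lemma:one} and \ref{lemma:divides} use only that $G$ is the
transverse intersection of two cubics.  The same quartic differential is thus
available whenever nine linear forms dual to such an intersection are
required to be squares.

The characteristics $5$ and $7$ are excluded only by the final count in the
proof of Proposition~\ref{prop:envelope}, and we do not know whether
Corollary~\ref{cor:main} holds for them.  We have also not determined the
curves of genus one on $X$.  There are finitely many by \cite{BTV}, and they
include the curves with central entry zero.
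Corollary~\ref{cor:genus-one} restricts those outside the coordinate
hyperplanes, but does not rule them out.

\begin{thebibliography}{99}

\bibitem{AS} A. Auel and B. Singer,
{\em The algebraic geometry of $3 \times 3$ magic squares of squares},
arXiv:2609.09351 (2026).

\bibitem{Bog} F. A. Bogomolov,
{\em Families of curves on a surface of general type},
Dokl. Akad. Nauk SSSR {\bf 236} (1977), 1041--1044.

\bibitem{Boyer} C. Boyer,
{\em Some notes on the magic squares of squares problem},
Math. Intelligencer {\bf 27} (2005), no. 2, 52--64.

\bibitem{Bremner} A. Bremner,
{\em On squares of squares},
Acta Arith. {\bf 88} (1999), 289--297.

\bibitem{BTV} N. Bruin, J. Thomas, and A. V\'arilly-Alvarado,
{\em Explicit computation of symmetric differentials and its application to
quasi-hyperbolicity},
Algebra Number Theory {\bf 16} (2022), 1377--1405; arXiv:1912.08908.

\bibitem{GFU} N. Garc\'{\i}a-Fritz and G. Urz\'ua,
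{\em Families of explicit quasi-hyperbolic and hyperbolic surfaces},
Math. Z. {\bf 296} (2020), 573--593; arXiv:1804.07671.

\bibitem{Gardner} M. Gardner,
{\em The magic of $3 \times 3$},
Quantum, January--February 1996, 24--26.

\bibitem{LaBar} M. LaBar,
{\em Problem 270},
College Math. J. {\bf 15} (1984), 69.

\bibitem{RY} N. Rome and S. Yamagishi,
{\em On the existence of magic squares of powers},
Res. Number Theory {\bf 11} (2025).

\bibitem{Shepler} A. V. Shepler,
{\em Semi-invariants of finite reflection groups},
J. Algebra {\bf 220} (1999), 314--326.

\bibitem{Vojta} P. Vojta,
{\em Diagonal quadratic forms and Hilbert's tenth problem},
Contemp. Math. {\bf 270} (2000), 261--274.

\end{thebibliography}

\end{document}
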